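\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title{A short proof of the fluid limit for the tangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangle is a shared ledger whose transactions form a random directed acyclic graph. King proved that at high arrival rate the rescaled number of tips follows a delay differential equation, and that the solutions of this equation converge exponentially to equilibrium. We give short proofs of both theorems. The proof of the fluid limit uses only the sign of the error in the drift, which is determined by the inequality $(p+c)/(q+c)\ge p/q$ for a proper fraction $p/q$. It needs no Lipschitz estimate for the drift and no Gronwall inequality. The resulting bound holds at every arrival rate, with a constant that is polynomial in the time horizon and independent of the initial condition.
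\end{abstract}

\section{Introduction}
In this paper we return to the two main theorems of King \cite{King}, which describe the growth of a random graph model for the ledger of the IOTA cryptocurrency. Our purpose is to simplify their proofs. The only result from probability that we use, apart from Markov's inequality, is Doob's maximal inequality. Every fact that we need about the model is derived below.

\subsection{The tangle protocol}
The tangle was proposed by Popov \cite{Popov} as an alternative to the blockchain. Its vertices are transactions, and a vertex that no other vertex has yet approved is called a tip. Transactions arrive at rate $\lambda$. Each one picks two tips and carries out a proof of work lasting a time $h$. It then joins the graph as a new tip, with edges to the vertices that it picked. A tip can be picked again while such a proof of work is under way, and so the evolution of the number of tips involves a delay.

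\subsection{Earlier work}
Popov \cite{Popov} argued that in equilibrium there should be about $2\lambda h$ tips. Ferraro, King and Shorten \cite{FKS} studied a delay equation for the limit $\lambda\to\infty$, and King \cite{King} proved convergence to this equation together with its global stability. Feng and King \cite{FengKing} later obtained a fluid limit for a more elaborate model, with batch arrivals and random delays.

\medskip
The convergence proof in \cite{King} follows the classical scheme described in \cite{DarlingNorris}, which also underlies Warnke's short proof of Wormald's theorem \cite{Warnke}. After a martingale has been split off, the error in the drift is bounded in absolute value by a Lipschitz estimate. For the tangle this requires a lower bound on the number of tips. The errors are then summed, Gronwall's inequality is applied, and thresholds are chosen to absorb the resulting exponential factor. The stability proof in \cite{King} is a separate argument, which examines six cases for the map that advances the solution by time $h$.

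\subsection{Summary of results}
We keep the martingale from \cite{King} and replace the rest of the convergence proof by one observation. The drift depends on the proportion of tips that are free, meaning not yet picked. Suppose that the total number of tips is within $c$ of its fluid value. If the number of free tips is too large by more than $c$, then their proportion is also too large, and the drift reduces the error. The same holds in the opposite direction. So, up to the martingale, the error in the number of free tips cannot exceed the error in the total. The latter is just the error in the number of free tips at a time $h$ earlier. Errors therefore add from one delay period to the next, and Theorem \ref{thm1} follows. The stability result, Theorem \ref{thm2}, comes from a single comparison with an exponential function.

\medskip
These ideas have well-known relatives. Inward drift is exploited in the self-correcting form of the differential equation method \cite{TWZ}, \cite{BFL}, and comparison arguments are standard for monotone delay equations \cite{Smith}. The proof of Theorem \ref{thm2} is the usual argument for Halanay's inequality \cite{Halanay}. The model, its initial conditions, and the identities (\ref{L}) and (\ref{delay}) are taken from \cite{King}. What we add is the observation that the tangle has this self-correcting structure, and that it is enough to prove both theorems.

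\subsection{Outline of the paper}
Sections \ref{sec:model} and \ref{sec:fluid} define the process and its fluid limit. The two theorems are stated in Section \ref{sec:results}, and their proofs occupy Sections \ref{sec:pf1} and \ref{sec:pf2}. Section \ref{sec:discuss} contains some closing comments.

\section{Definition of the model}\label{sec:model}
Fix $h>0$, and let $\lambda$ be such that $m=\lambda h$ is a positive integer. The $n$th transaction arrives at time $t_n=n/\lambda$ and picks two tips, independently and uniformly. Write $U_n\in\{0,1,2\}$ for the number of distinct free tips that it picks. These remain tips for $m$ further steps, during which they are called pending. Let $X_n$, $W_n$ and $L_n$ count the free tips, the pending tips and all tips at time $t_n$.

\medskip
Formally, we are given an integer $\xi\ge1$ and a sequence $v\in\{0,1,2\}^m$. We set $X_m=\xi$ and $(U_1,\dots,U_m)=v$, and for $n\ge m$ we define
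\begin{equation}\label{update}
W_n=\sum_{i=n-m+1}^nU_i,\qquad L_n=X_n+W_n,\qquad X_{n+1}=X_n+1-U_{n+1}.
\end{equation}
Conditionally on ${\cal F}_n=\sigma(U_1,\dots,U_n)$, the variable $U_{n+1}$ takes the values $0,1,2$ with respective probabilities
\[
\frac{W_n^2}{L_n^2},\qquad \frac{2W_nX_n+X_n}{L_n^2},\qquad \frac{X_n(X_n-1)}{L_n^2}.
\]
The value $2$ is impossible when $X_n=1$, so $1\le X_n\le L_n$ for all $n\ge m$. The conditional mean is
\begin{equation}\label{mean}
\E[U_{n+1}\,|\,{\cal F}_n]=\frac{2X_n}{L_n}-\frac{X_n}{L_n^2}.
\end{equation}
Summing the recursion for $X$ from step $\max(m,n-m)$ to step $n$, and adding $W_n$, gives
\begin{equation}\label{L}
L_n=\begin{cases}\xi+n-m+\sum_{i=n-m+1}^m v_i, & m\le n\le 2m,\\[2pt] X_{n-m}+m, & n\ge 2m.\end{cases}
\end{equation}

\section{The fluid limit}\label{sec:fluid}
For $t\ge h$ the rescaled process is
\[
A(t)=\lambda^{-1}X_{\lfloor\lambda t\rfloor},\qquad B(t)=\lambda^{-1}L_{\lfloor\lambda t\rfloor}.
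\]

\subsection{The delay equations}
A {\em DDE initial condition} $\alpha$ consists of a number $a(h)>0$ and an integrable function $u:[0,h]\to[0,2]$. The associated fluid solution is the pair of continuous functions $(a,b)$ on $[h,\infty)$ that satisfies
\begin{align}
b(t)&=a(h)+t-h+\int_{t-h}^h u(s)\,ds && (h\le t\le 2h),\label{binit}\\
a'(t)&=1-2\,\frac{a(t)}{b(t)} && (t>h),\label{ode}\\
b'(t)&=1-2\,\frac{a(t-h)}{b(t-h)} && (t>2h).\notag
\end{align}
The last equation says that $b'(t)=a'(t-h)$. Since $b(2h)=a(h)+h$, it is equivalent to
\begin{equation}\label{delay}
b(t)=a(t-h)+h\qquad(t\ge 2h).
\end{equation}

\begin{lemma}\label{lem}
The fluid solution exists and is unique, and $0<a(t)\le b(t)$ for all $t\ge h$.
\end{lemma}

\noindent{\em Proof:}
Suppose that $a(jh)>0$ and that $b$ is known, continuous and positive on $[jh,(j+1)h]$, as is the case for $j=1$. The linear equation (\ref{ode}) determines $a$ on this interval. There is no first zero of $a$, because $a'$ would equal $1$ there. Thus (\ref{delay}) determines a continuous positive $b$ on the next interval, and we can continue. Positivity gives $a'\le1$. Hence $a(t)\le a(h)+t-h\le b(t)$ for $t\le 2h$, and $a(t)\le a(t-h)+h=b(t)$ for $t\ge 2h$. \hfill$\Box$

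\subsection{Initial conditions for the process}
As in \cite{King}, the process is started from $\xi_\alpha=\max(\lfloor\lambda a(h)\rfloor,1)$, so that
\begin{equation}\label{xi}
|A(h)-a(h)|\le\lambda^{-1}.
\end{equation}
By (\ref{L}), the values of $B$ on $[h,2h]$ are then determined by $v$. Let $F(\alpha,\lambda)$ be the set of $v\in\{0,1,2\}^m$ for which
\[
\max_{m\le n\le 2m}|B(t_n)-b(t_n)|\le4\sqrt{h/\lambda}+\lambda^{-1}.
\]
We have $|b'|\le1$ almost everywhere on $[h,2h]$, and $\lambda^{-1}\le\sqrt{h/\lambda}$ because $\lambda h\ge1$. So every $v\in F(\alpha,\lambda)$ satisfies
\begin{equation}\label{eps}
\varepsilon:=\sup_{h\le t\le 2h}|B(t)-b(t)|\le6\sqrt{h/\lambda}.
\end{equation}
Rounding shows that $F(\alpha,\lambda)$ is non-empty. Put $s_j=\lambda\int_{t_j}^hu(s)\,ds$ and $v_j=\lfloor s_{j-1}\rfloor-\lfloor s_j\rfloor\in\{0,1,2\}$. Then (\ref{L}), (\ref{binit}) and (\ref{xi}) give $|B(t_n)-b(t_n)|\le2\lambda^{-1}$ for $m\le n\le 2m$.

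\section{Statement of results}\label{sec:results}

\begin{thm}\label{thm1}
Let $(a,b)$ be the fluid solution for a DDE initial condition $\alpha$, and let $(A,B)$ be the rescaled process started from $(\xi_\alpha,v)$, where $v\in F(\alpha,\lambda)$. Then for all $T\ge2h$ and $\delta>0$,
\[
\P\Big(\sup_{2h\le t\le T}|B(t)-b(t)|>\delta\Big)\le\P\Big(\sup_{h\le t\le T}|A(t)-a(t)|>\delta\Big)\le\frac{256\,T^3}{h^2}\,\lambda^{-1}\delta^{-2}.
\]
\end{thm}

\noindent{\em Remark:} The main theorem of \cite{King} is this statement with a constant $C(T,\alpha)$ in place of $256\,T^3/h^2$, and under the additional hypothesis $\lambda\ge\lambda_0(T,\delta,\alpha)$. The constant obtained there is $36(T-h)e^{8(T-h)/l}$, where $l=\min(h,a(h))$.

\begin{thm}\label{thm2}
Let $(a,b)$ be the fluid solution for a DDE initial condition, and put $C_1=\sup_{h\le s\le2h}|a(s)-h|$. Then for all $t\ge h$,
\[
|b(t+h)-2h|=|a(t)-h|\le C_1\exp\Big(-\frac{t-2h}{4h+2C_1}\Big).
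\]
\end{thm}

\noindent{\em Remark:} The bound in \cite{King} is $C_1\kappa^{-3/2}e^{-\mu t}$ for $t\ge4h$, where
\[
\kappa=\max\Big\{\frac34,\ \exp\Big(-\frac{2h}{6h+3C_1}\Big)\Big\},\qquad \mu=-\frac{\log\kappa}{2h}.
\]
That bound equals $C_1e^{-\mu(t-3h)}$, and $0<\mu\le1/(6h+3C_1)$. It therefore follows from Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}
We use the following fact about fractions. If $0\le p\le q$, $q>0$ and $c\ge0$, then
\begin{equation}\label{frac}
P\ge p+c\quad\mbox{and}\quad 0<Q\le q+c\qquad\Longrightarrow\qquad\frac PQ\ge\frac{p+c}{q+c}\ge\frac pq.
\end{equation}

\medskip\noindent{\bf Removing the noise.}
Put $Z=A-A/(2\lambda B)$. Then $0\le Z\le B$ and $|Z-A|\le\lambda^{-1}$, and (\ref{mean}) reads $\E[U_{n+1}\,|\,{\cal F}_n]=2Z(t_n)/B(t_n)$. Define
\[
Y(t)=a(h)+\int_h^t\Big(1-2\,\frac{Z(s)}{B(s)}\Big)ds,\qquad
M_n=\sum_{j=m}^{n-1}\big(\E[U_{j+1}\,|\,{\cal F}_j]-U_{j+1}\big),
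\]
and let $M^*=\max_{m\le n\le\lambda T}|M_n|$. By (\ref{update}),
\[
A(t_n)-Y(t_n)=A(h)-a(h)+M_n/\lambda.
\]
Together with (\ref{xi}) and $|Y'|\le1$, this shows that on $[h,T]$
\begin{equation}\label{eta}
|A-Y|\le\eta\quad\mbox{and}\quad|Z-Y|\le\eta,\qquad\mbox{where }\eta=(M^*+3)/\lambda.
\end{equation}

\medskip\noindent{\bf The drift points inward.}
Fix a sample path and a time $\tau\in[h,T]$, and let $c=\sup_{[h,\tau]}|B-b|$. The function $y=Y-a$ is continuous, vanishes at $h$, and has derivative $y'=2(a/b-Z/B)$ between arrival times. Both $a/b$ and $Z/B$ lie in $[0,1]$, so (\ref{frac}) applies to either of them. On $[h,\tau]$ we find:
\begin{itemize}
\item where $y>c+\eta$, we have $Z\ge a+c$ and $B\le b+c$, so $y'\le0$;
\item where $y<-(c+\eta)$, we have $a\ge Z+c$ and $b\le B+c$, so $y'\ge0$.
\end{itemize}
Thus $|y|$ is non-increasing on any interval where it exceeds $c+\eta$. As it starts from $0$, it never exceeds this level. Using (\ref{eta}) once more, we obtain
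\begin{equation}\label{key}
g(\tau):=\sup_{[h,\tau]}|A-a|\le\sup_{[h,\tau]}|B-b|+2\eta.
\end{equation}

\medskip\noindent{\bf Adding up the errors.}
By (\ref{L}) and (\ref{delay}),
\[
B(t)-b(t)=A(t-h)-a(t-h)\qquad(t\ge2h),
\]
which proves the first inequality of the theorem. It also turns (\ref{key}) into $g(\tau)\le\max\{\varepsilon,g(\tau-h)\}+2\eta$ for $2h\le\tau\le T$, while $g(\tau)\le\varepsilon+2\eta$ for $\tau<2h$. By induction $g(\tau)\le\varepsilon+2\eta\lfloor\tau/h\rfloor$. From (\ref{eps}) and $\lambda^{-1}\le\sqrt{h/\lambda}\le\sqrt{T/\lambda}$ we conclude that, on every sample path,
\begin{equation}\label{path}
g(T)\le\frac Th\Big(12\sqrt{T/\lambda}+\frac{2M^*}{\lambda}\Big).
\end{equation}
Finally, $M$ is a martingale whose increments have variance at most $1$, because $0\le U_n\le2$. Doob's $L^2$ inequality \cite{Durrett} gives $\E[(M^*)^2]\le4\,\E[M_{\lfloor\lambda T\rfloor}^2]\le4\lambda T$. The $L^2$ norm of $g(T)$ is therefore at most $16\,(T/h)\sqrt{T/\lambda}$, and Markov's inequality for $g(T)^2$ gives the second inequality of the theorem. \hfill$\Box$

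\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}
Put $z=a-h$. The equality in the theorem is (\ref{delay}). For $t>2h$, equations (\ref{ode}) and (\ref{delay}) become
\[
z'(t)=\frac{z(t-h)-2z(t)}{b(t)},\qquad b(t)=2h+z(t-h).
\]
Fix $K>C_1$, and let $\gamma=1/(4h+2K)$ and $\phi(t)=Ke^{-\gamma(t-2h)}$. On $[h,2h]$ we have $|z|<K\le\phi$. Suppose that there is a first time $t>2h$ at which $|z(t)|=\phi(t)$. Before this time $|z|<K$, so $b(t)\le2h+K=1/(2\gamma)$. Also $|z(t-h)|<e^{\gamma h}\phi(t)<\frac32\phi(t)$, since $\gamma h\le1/4$. As $z(t)\ne0$, the function $|z|$ is differentiable at $t$, and
\[
|z|'(t)\le\frac{|z(t-h)|-2\phi(t)}{b(t)}<-\frac{\phi(t)}{2b(t)}\le-\gamma\,\phi(t)=\phi'(t).
\]
This is impossible, because $|z|$ reaches $\phi$ from below at time $t$. Hence $|z|<\phi$ on $[h,\infty)$, and we let $K$ decrease to $C_1$. \hfill$\Box$

\section{Discussion and future directions}\label{sec:discuss}
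The estimate (\ref{path}) holds path by path, so any tail bound for $M^*$ carries over to the tangle. For example, the increments of $M$ are bounded by $2$, and the maximal Azuma--Hoeffding inequality (see \cite{Warnke}) gives $\P(M^*\ge s\sqrt{\lambda T})\le2e^{-s^2/8}$ for $s\ge0$. It follows that
\[
\P\Big(\sup_{h\le t\le T}|A(t)-a(t)|>(12+2s)\,\frac Th\,\sqrt{T/\lambda}\Big)\le2e^{-s^2/8}.
\]
We have not tried to optimize the dependence on $T$. Our argument also relies on the delay being fixed, since this is what makes the total number of tips a shifted copy of the number of free tips. We do not know whether a similar comparison can simplify the analysis of random delays in \cite{FengKing}.

\end{document}
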